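\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Canonical measures and Bergman kernels: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Tsuji's two main theorems on varieties of nonnegative Kodaira dimension: the existence and uniqueness of the canonical K\"ahler current, and its construction by dynamical systems of Bergman kernels. We use no asymptotics of the Hodge metric, no capacities, and no Bergman kernel estimates for singular metrics. The $C^0$-estimate takes one paragraph. In the dynamical construction, the singularities of the measure are absorbed into a hermitian form on an auxiliary space of sections, where a trace controls them.

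We also show by an example that uniqueness requires a volume condition, which the original argument uses but the original statement omits.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite[Theorem 1.5]{T}, H.~Tsuji constructed a twisted K\"ahler--Einstein current on the base of an Iitaka fibration. It was found independently by Song and Tian \cite{ST}. In \cite[Theorem 1.8]{T} he obtained this current from iterated Bergman kernels. This article gives a simpler proof of both theorems. In both, the difficulty is that the twisting metric, the Hodge metric, is singular.

The existence proof in \cite{T} uses Schmid's asymptotics, the Schwarz lemma for period maps, Yau's theorem on degenerate equations and a volume formula for currents. The route that is now standard \cite{ST,EGZ,BEGZ} proves an $L^p$-bound for the density and then applies Ko{\l}odziej's estimate \cite{Ko} and a Laplacian estimate. Ko{\l}odziej's estimate has since received PDE proofs \cite{GPT,GL,GSS}. The shortest known to us is that of \cite{GSS}, which uses a heat flow.

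The earlier convergence proofs bound the Bergman kernels from below pointwise, using peak sections. This works well when the canonical bundle is ample \cite{T1,SW}. For surfaces of general type, \cite{SW} modifies the iteration. When the Hodge metric has poles, \cite{T} refers to \cite{T2}. Cao, Guenancia and P\u{a}un \cite{CGP} treat twisting metrics with zero Lelong numbers through several layers of approximation. They identify the main obstacle to going further: Bergman kernel asymptotics depend on derivatives of the metric.

Our proof differs in two points.

First, we bound the potential by comparing it with a small multiple of an auxiliary solution concentrated on one of its sublevel sets (Lemma \ref{osc}). The integrability that this needs is immediate on the total space of the fibration.

Second, we use peak sections only for a fixed \emph{smooth} approximate solution. The error is a measure of small mass, about which we need to know nothing else. Multiplying the peak section by an auxiliary section turns this error into a perturbation of a hermitian form, with small trace (Lemma \ref{step}). The resulting lower bound holds in $L^1$, and that is enough.

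Several ingredients are borrowed. Auxiliary Monge--Amp\`ere equations are used for $C^0$-estimates in \cite{GPT}, summation over sublevel sets goes back to De Giorgi and \cite{Ko}, and a logarithmic bound like ours is in \cite{GSS}. The Laplacian estimate is P\u{a}un's \cite{P}, with the barrier of \cite{T0}. The upper bound for the kernels is Tsuji's. Bounding a determinant by a trace is familiar from Donaldson's iterations \cite{D}. We have not found Lemma \ref{step} or its use in Proposition \ref{lower} in the literature. We do not reprove the application to families in \cite[Section 4]{T}. See \cite{CGP,LPWZ} for later work on that problem.

\medskip
\noindent{\bf Notations}
\begin{itemize}
\item $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and $\Theta_h$ is the curvature current of $h$. The positive part of a function or a measure $g$ is $g_+$.
\item $K(Y,K_Y+F,h)=\sum|\sigma_i|^2$, where $\{\sigma_i\}$ is an orthonormal basis of the square integrable holomorphic sections of $K_Y+F$ for the norm $(\sqrt{-1})^{n^2}\int_Yh\,\sigma\wedge\bar\sigma$.
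\end{itemize}

\subsection{Iitaka fibration and the Hodge metric}

Let $X$ be a smooth projective variety of Kodaira dimension $n$, with Iitaka fibration $f:X\to Y$. We assume $n\geq1$, since otherwise $Y$ is a point. For sufficiently divisible $b$, put
\[
L=\tfrac1b\,\bigl(f_*\mathcal O_X(bK_{X/Y})\bigr)^{**},\qquad
h_L^{b}(\sigma,\sigma)=\Bigl(\int_{X_y}|\sigma|^{2/b}\Bigr)^{b}.
\]
As in \cite[Sections 1.6 and 1.8]{T}, we modify $X$ and $Y$ so that $f$ is a morphism of smooth varieties and the following published facts apply.
\begin{enumerate}
\item[(F1)] $K_Y+L=P+N$, with $P$ semiample and big and $N$ effective. There is an integer $a\geq1$ such that $aL,aP,aN$ are Cartier and the natural maps give, for all $k\geq0$,
\[
H^0(Y,kaP)\simeq H^0(Y,ka(K_Y+L))\simeq H^0(X,kaK_X)
\]
(\cite{FM,BCHM}).
\item[(F2)] $h_L$ is smooth on a nonempty Zariski open set, and its curvature current is semipositive (\cite{Ka,PT}).
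\item[(F3)] Every closed positive current in $c_1(K_Y+L)$ dominates $[N]$ (by (F1) and \cite[Section 5.2]{Bo}).
\end{enumerate}

\subsection{Analytic Zariski decompositions}

A singular metric $h$ with semipositive curvature on a $\mathbb Q$-line bundle $F$ is an {\bf AZD} if every holomorphic section of every Cartier multiple $kF$ is square integrable for $h^k$. It has {\bf minimal singularities} if $h/h'$ is bounded for every AZD $h'$.

Fix a smooth metric $h_P$ on $P$ with semipositive curvature. Put $h_0=h_P|\sigma_N|^{-2}$, where $\sigma_N$ is a multivalued section with divisor $N$. By (F1), all sections of multiples of $K_Y+L$ have bounded $h_0$-norm. By (F3), $h_0$ is therefore an AZD with minimal singularities.

\subsection{Canonical K\"ahler currents}

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{T}}]\label{main}
There is a unique singular hermitian metric $h_K$ on $K_Y+L$ such that, for some nonempty Zariski open set $U\subset Y$:
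\begin{enumerate}
\item[(1)] $h_K$ is an AZD of $K_Y+L$;
\item[(2)] $f^*h_K$ is an AZD of $K_X$;
\item[(3)] $h_K$ is smooth on $U$;
\item[(4)] $\omega_Y=\sqrt{-1}\,\Theta_{h_K}$ is a K\"ahler form on $U$;
\item[(5)] on $U$ we have $h_K=n!\,(\omega_Y^n)^{-1}h_L$, and hence $-\mathrm{Ric}_{\omega_Y}+\sqrt{-1}\,\Theta_{h_L}=\omega_Y$;
\item[(6)] $\int_U\omega_Y^n=(2\pi)^n\operatorname{vol}(K_Y+L)$.
\end{enumerate}
Moreover, $h_K$ is the smallest metric satisfying {\rm(1)--(5)}, and it is the only such metric with minimal singularities.
\end{theorem}

The {\bf canonical measure} of $X$ is $f^*h_K^{-1}$.

\begin{remark}
The statement in \cite{T} lists (1)--(4) and the Ricci equation. The first identity in (5), and (6), appear there as Theorem 2.6(2) and Lemma 3.6, and the uniqueness argument depends on them. Neither can be dropped from the uniqueness assertion. Without the first, $h_K$ could be multiplied by a constant. Without (6), Section \ref{example} gives a counterexample.
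\end{remark}

\subsection{Ricci iterations}

\begin{theorem}\label{ricci}
Starting from $h_0$, there is a unique sequence $\{h_m\}_{m\geq1}$ of AZDs of $K_Y+L$ with minimal singularities such that, on $U$, the metric $h_m$ is smooth, $\omega_m=a\sqrt{-1}\,\Theta_{h_m}$ is K\"ahler, and
\begin{equation}\label{RI}
h_m^a=n!\,(\omega_m^n)^{-1}h_{m-1}^{a-1}h_L.
\end{equation}
Moreover $a^nh_m/h_K\to1$ uniformly on $U$. In particular $\omega_m/a\to\omega_Y$ as currents.
\end{theorem}

\subsection{Dynamical construction}

Let $A$ be a line bundle with a smooth metric $h_A$, so ample that $A+kaP$ is globally generated for every $k\geq1$. For $m\geq1$ set $K_{0,m}=h_A^{-1}$ and
\[
K_{\ell,m}=K\bigl(Y,\ A+\ell a(K_Y+L),\ K_{\ell-1,m}^{-1}\,h_{m-1}^{a-1}\,h_L\bigr)\qquad(\ell\geq1).
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.8]{T}}]\label{DS}
Almost everywhere on $Y$,
\[
\liminf_{\ell\to\infty}\bigl((\ell!)^nK_{\ell,m}^{-1}\bigr)^{1/(a\ell)}=(2\pi)^{n/a}\,h_m.
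\]
In particular the limit does not depend on $(A,h_A)$. Moreover, the measures $((\ell!)^{-n}K_{\ell,m})^{1/\ell}h_{m-1}^{a-1}h_L$ converge to $(2\pi)^{-n}\omega_m^n/n!$ in total variation on $U$.
\end{theorem}

In \cite{T} the factor $h_{m-1}^{a-1}$ is printed only for $\ell=1$, but it is needed at every step for the integrals to be defined. The power of $2\pi$ does not affect curvature. It is omitted in \cite[Theorem 1.8]{T} and retained in the variant \cite[Theorem 3.1]{T}, which we prove in Section \ref{single}.

\section{Construction of the canonical measure by the maximum principle}

\subsection{Setup}\label{setup}

Let $Y$ be a smooth projective $n$-fold. Let $Q$ be a $\mathbb Q$-line bundle with a smooth metric whose Chern form $\theta$ is semipositive, with $V:=\int_Y\theta^n/n!>0$. Write $\MA(u)=(\theta+dd^cu)^n/n!$.

Fix an effective divisor $E$, with canonical section $s_E$ and a smooth metric, and put
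\[
U=Y\setminus E,\qquad \rho=\log|s_E|^2,\qquad \theta_r=\theta+\tfrac1r\,dd^c\rho\quad\text{on }U.
\]
Each $\theta_r$ extends smoothly to $Y$. We require that $\rho\leq0$ and that $\omega:=\theta_{r_0}$ be K\"ahler on $Y$ for some integer $r_0$. Kodaira's lemma provides such an $E$. Since ampleness is open, $E$ may be chosen to contain any given proper subvariety. For $r>r_0$, the form $\theta_r$ is a convex combination of $\theta$ and $\omega$, and is K\"ahler.

\begin{definition}
A measure $\mu=e^{p-q}\omega^n/n!$ is {\bf admissible} if:
\begin{enumerate}
\item[(1)] $p$ and $q$ are smooth and bounded above on $U$, with $dd^cp,\,dd^cq\geq-C\omega$;
\item[(2)] $\mu\leq g_*\Omega$ for some surjective morphism $g:Z\to Y$ from a smooth projective variety and some continuous volume form $\Omega$ on $Z$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{MAthm}
Let $\mu$ be admissible and $\lambda>0$. There is a unique bounded $u\in C^\infty(U)$ with $\theta+dd^cu>0$ and $\MA(u)=e^{\lambda u}\mu$ on $U$. It satisfies $\int e^{\lambda u}d\mu=V$.
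\end{theorem}

We use four classical results on smooth objects. In the first three, $\vartheta$ is a K\"ahler form on a compact connected $n$-fold.
\begin{enumerate}
\item[(C1)] (\cite{A,Y}) For a smooth positive volume form $\Omega$ and $\lambda>0$, the equation $(\vartheta+dd^cv)^n=e^{\lambda v}\Omega$ has a smooth solution with $\vartheta+dd^cv>0$. The same holds for $\lambda=0$ if $\int\Omega=\int\vartheta^n$.
\item[(C2)] (\cite[Proposition 2.1]{Ti1}) There are $\alpha,C>0$ such that $\int e^{-\alpha v}\vartheta^n\leq C$ for all smooth $v$ with $\vartheta+dd^cv\geq0$ and $\max v=0$.
\item[(C3)] (The Aubin--Yau inequality in Siu's form \cite{Si}.) If $\vartheta'$ is K\"ahler and $\vartheta'^n=e^G\vartheta^n$, then, with $C$ depending only on $\vartheta$,
\[
\tr_{\vartheta'}dd^c\log\tr_\vartheta\vartheta'\ \geq\ \frac{\tr_\vartheta dd^cG}{\tr_\vartheta\vartheta'}-C\tr_{\vartheta'}\vartheta.
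\]
\item[(C4)] (Evans--Krylov and Schauder; see \cite[Chapter 14]{GZ}.) Consider smooth plurisubharmonic solutions of $\det(\phi_{i\bar j})=e^{\lambda\phi+G}$ on a ball, with $G$ bounded in $C^\infty$. Bounds on $\phi$ and $\Delta\phi$ imply interior bounds on all derivatives of $\phi$.
\end{enumerate}

The uniqueness in Theorem \ref{MAthm} follows from the next lemma.

\begin{lemma}\label{comp}
Let $v,w\in C^\infty(U)$, with $v$ bounded above, $w$ bounded below, $\theta+dd^cv\geq0$ and $\theta+dd^cw>0$. If $e^{-\lambda v}\MA(v)\geq e^{-\lambda(w+c)}\MA(w)$ for a constant $c$, then $v\leq w+c$.
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$, the function $(1-\varepsilon)v+\varepsilon\rho/r_0-w$ tends to $-\infty$ along $E$, so it has a maximum point in $U$. There $\theta+dd^cw\geq(1-\varepsilon)(\theta+dd^cv)$, and hence $v-w\leq c_\varepsilon:=c-\frac n\lambda\log(1-\varepsilon)$. The maximum is thus at most $(1-\varepsilon)c_\varepsilon-\varepsilon\inf w$. Let $\varepsilon\to0$.
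\end{proof}

\subsection{Smoothing of the measure}

Adding $\rho$ to both $p$ and $q$, we may assume that they tend to $-\infty$ along $E$. Let $\tau$ be a smooth convex function with $\tau(t)=0$ for $t\leq-1$ and $\tau(t)=t$ for $t\geq1$. For integers $r>r_0$ set
\[
p_r=\tau(p+r)-r,\qquad q_r=\tau(q+r)-r,\qquad \mu_r=e^{p_r-q_r}\omega^n/n!.
\]
These are smooth on $Y$. From now on, constants $C$ do not depend on $r$. We have $p_r\leq C$, $q_r\geq q$ and $dd^cp_r,\,dd^cq_r\geq-C\omega$.

Since $0\leq\tau'\leq1$, the function $p_r-q_r$ lies between $0$ and $p-q$. Hence $\mu_r\leq\mu+\omega^n$. On each compact subset of $U$ we have $\mu_r=\mu$ for large $r$. Therefore $\mu_r\to\mu$ in total variation. By (C1) there is $u_r\in C^\infty(Y)$ with
\begin{equation}\label{approx}
\varpi_r:=\theta_r+dd^cu_r>0,\qquad \nu_r:=\varpi_r^n/n!=e^{\lambda u_r}\mu_r.
\end{equation}
Note that $\nu_r(Y)\to V$.

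\subsection{The $C^0$-estimate}

\begin{lemma}\label{osc}
Let $\vartheta$ and $\vartheta+dd^cu$ be K\"ahler forms on $Y$, and let $\nu$ be the probability measure proportional to $(\vartheta+dd^cu)^n$. Suppose that $\int e^{-\alpha v}d\nu\leq C_0$ for all smooth $v$ with $\vartheta+dd^cv>0$ and $\max v=0$. Then
\[
\max u-\min u\leq\frac2\alpha\log(4^nC_0).
\]
\end{lemma}

\begin{proof}
Let $t_k$ be the least $t$ with $\nu(u\leq t)\geq2^{-kn}$. Then $t_0=\max u$ and $t_k\downarrow\min u$. Fix $t<t_k$. The compact set $\{u\leq t\}$ has measure less than $2^{-kn}$. So there is a smooth $\psi>0$ with $\int\psi\,d\nu=1$ and $\psi>2^{kn}$ on this set. By (C1), solve
\[
(\vartheta+dd^cv)^n=\psi\,(\vartheta+dd^cu)^n,\qquad\max v=0.
\]
At a minimum point of $u-2^{-k}v$ we have $\vartheta+dd^cu\geq2^{-k}(\vartheta+dd^cv)$. Thus $\psi\leq2^{kn}$ there, which forces $u>t$ there. As $v\leq0$, it follows that $u-2^{-k}v>t$ on all of $Y$. In particular $-v>2^k(t-t_{k+1})$ on $\{u\leq t_{k+1}\}$, so
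\[
2^{-(k+1)n}\exp\bigl(\alpha2^k(t-t_{k+1})\bigr)\leq C_0.
\]
Letting $t\uparrow t_k$ gives $t_k-t_{k+1}\leq\alpha^{-1}2^{-k}(\log C_0+(k+1)n\log2)$. Sum over $k\geq0$.
\end{proof}

Let $v$ be smooth, with $\theta_r+dd^cv\geq0$ and $\max v=0$. Then $dd^cv\geq-C\omega$. Apply (C2) to $v$ on $Y$ and to $v\circ g$ on $Z$. For some $\alpha>0$ independent of $r$, we get
\begin{equation}\label{skoda}
\int_Ye^{-\alpha v}d\mu_r\leq\int_Ze^{-\alpha v\circ g}\,\Omega+\int_Ye^{-\alpha v}\omega^n\leq C.
\end{equation}
Put $M_r=\max u_r$ and take $v=u_r-M_r$. Chebyshev's inequality gives a constant $t$, independent of $r$, with $\mu_r(u_r\geq M_r-t)\geq\mu_r(Y)/2$. Hence
\[
\tfrac12e^{\lambda(M_r-t)}\mu_r(Y)\leq\nu_r(Y)\leq e^{\lambda M_r}\mu_r(Y),
\]
and $M_r$ is bounded. So $\nu_r/\nu_r(Y)\leq C\mu_r$. Now \eqref{skoda} and Lemma \ref{osc} yield
\begin{equation}\label{C0}
|u_r|\leq C\quad\text{on }Y.
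\end{equation}

\subsection{Regularity}\label{reg}

Write $S=\tr_\omega\varpi_r$, $S'=\tr_{\varpi_r}\omega$ and $\Delta'=\tr_{\varpi_r}dd^c$. We have $\varpi_r^n=e^G\omega^n$ with $G=\lambda u_r+p_r-q_r$. For $C$ large, the form $\xi=C\omega+dd^cq_r$ is semipositive and $dd^cG\geq-\xi$. Since $\varpi_r\leq S\omega$, we have $\tr_\omega\xi\leq S\tr_{\varpi_r}\xi$. So (C3) gives
\[
\Delta'(\log S+q_r)\geq-C_1S'.
\]
On $U$ we have $\varpi_r=\omega+dd^cw$, where $w=u_r-(\frac1{r_0}-\frac1r)\rho$. Thus $\Delta'w=n-S'$, and
\[
H:=\log S+q_r-(C_1+1)w\qquad\text{satisfies}\qquad\Delta'H\geq S'-n(C_1+1).
\]
The function $H$ tends to $-\infty$ along $E$. At its maximum point $S'\leq n(C_1+1)$, so $S\leq ne^GS'^{\,n-1}\leq Ce^G$. Since $w\geq u_r$, at that point
\[
H\leq C+\lambda u_r+p_r-(C_1+1)u_r\leq C
\]
by \eqref{C0}. Therefore $S\leq C\exp(-q-(C_1+1)\rho/r_0)$ on $U$.

By (C4), $\{u_r\}$ is relatively compact in $C^\infty_{\rm loc}(U)$. Any limit $u$ is bounded and satisfies $\theta+dd^cu\geq0$ and $\MA(u)=e^{\lambda u}\mu>0$. By Lemma \ref{comp} there is only one limit, so $u_r\to u$. Dominated convergence gives $\int e^{\lambda u}d\mu=V$. This proves Theorem \ref{MAthm}.\qed

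\subsection{Proofs of Theorems \ref{main} and \ref{ricci}}\label{apply}

Take $Q=aP$ with the metric $h_P^a$. Let $E$ contain $N$ and the singular set of $h_L$, and put $\mu_0=h_0^{-1}h_L$.

We check that $\mu_0$ is admissible. Condition (1) holds by (F2), with $q$ a weight of $h_L$ and $p$ equal to $\log|\sigma_N|^2$ plus a smooth function. For (2), choose $k$ with $|kaP|$ free, and a basis $\{\sigma_i\}$ of $H^0(X,kaK_X)$. By (F1),
\begin{equation}\label{Omega}
\Omega:=f^*h_0^{-1}=e^{\phi\circ f}\Bigl(\sum|\sigma_i|^2\Bigr)^{1/(ka)}
\end{equation}
for a smooth function $\phi$ on $Y$. So $\Omega$ is continuous, and $f_*\Omega=\mu_0$ by the definition of $h_L$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be given by Theorem \ref{MAthm} for $\lambda=1/a$ and $\mu=(a/2\pi)^n\mu_0$. Set $h_K=e^{-u/a}h_0$. On $U$ we have $\omega_Y=\frac{2\pi}a(\theta+dd^cu)$, which gives (3)--(6), since $\operatorname{vol}(K_Y+L)=P^n$.

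The local weights of $h_K$ and $f^*h_K$ are plurisubharmonic outside a proper analytic set. They are locally bounded above, because $u$ is bounded and by \eqref{Omega}. So they extend plurisubharmonically. By (F1), all sections of multiples of $K_Y+L$ and of $K_X$ have bounded norm. This proves (1) and (2). As $h_K/h_0$ is bounded, $h_K$ has minimal singularities.

Let $h'=e^{-u'/a}h_0$ satisfy (1)--(5) on $U'$. Enlarge $E$ so that $U\subset U'$. By (F3), $u'$ is bounded above, so $u'\leq u$ by Lemma \ref{comp}. If $h'$ satisfies (6), then $\int e^{u'/a}d\mu=\int e^{u/a}d\mu$, so $u'=u$. If $h'$ has minimal singularities, then $u'$ is bounded, and again $u'=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
Write $h_m=e^{-v_m/a}h_0$, with $v_0=0$. Equation \eqref{RI} reads
\begin{equation}\label{RI2}
\MA(v_m)=(2\pi)^{-n}e^{v_m}e^{-(1-1/a)v_{m-1}}\mu_0.
\end{equation}
Inductively, $e^{-(1-1/a)v_{m-1}}\mu_0$ is admissible: add $(1-1/a)v_{m-1}$ to $q$. So Theorem \ref{MAthm} gives a unique bounded $v_m$. As above, boundedness means that $h_m$ is an AZD with minimal singularities. The function $v_\infty=u+an\log a$ is a stationary solution of \eqref{RI2}, and Lemma \ref{comp} gives
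\[
\sup|v_m-v_\infty|\leq(1-1/a)\sup|v_{m-1}-v_\infty|.\qedhere
\]
\end{proof}

\section{Dynamical systems of Bergman kernels}

Keep the setting of Section \ref{setup}, with $Q$ a line bundle, $\mu$ admissible and $\lambda=1$. Let $u$ be the solution in Theorem \ref{MAthm}. Let $A$ be a line bundle with a smooth metric such that $A+kQ$ is globally generated for $k\geq1$. Pointwise norms $|s|$ refer to the smooth metrics on $A$ and $Q$.

Let $\mathcal H_k$ be spaces of holomorphic sections of $A+kQ$ over $U$, with
\[
\mathcal H_k\supset H^0(Y,A+kQ),\qquad\dim\mathcal H_k\leq(V+o(1))k^n.
\]
Define functions on $U$ by $B_0=1$ and
\begin{equation}\label{rec}
B_k(y)=\sup\Bigl\{|s(y)|^2:\ s\in\mathcal H_k,\ \int\frac{|s|^2}{B_{k-1}}\,d\mu\leq1\Bigr\}.
\end{equation}
Since $\mu$ is finite, global generation shows inductively that $\inf_UB_k>0$. Put
\[
\varphi_k=\frac1k\log\frac{B_k}{(k!)^n}.
\]

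\begin{theorem}\label{conv}
We have $e^{\varphi_k}\to e^u$ in $L^1(\mu)$, and $\limsup_k\varphi_k=u$ almost everywhere.
\end{theorem}

For a positive definite hermitian form $G$ on a finite dimensional space of sections, we call
\[
F_G(y)=\max\{|t(y)|^2:G(t)\leq1\}=\sum|t_i(y)|^2
\]
its kernel. Here $\{t_i\}$ is any $G$-orthonormal basis. We need one more classical result.
\begin{enumerate}
\item[(C5)] (\cite{Ti2}, \cite[Theorem 4.1.1]{MM}) Let $\mathcal L$ and $R$ be line bundles on $Y$ with smooth metrics, and let the Chern form $\varpi$ of $\mathcal L$ be K\"ahler. The kernel of $\int|s|^2\varpi^n/n!$ on $H^0(Y,j\mathcal L+R)$ is $(1+o(1))j^n$, uniformly on $Y$.
\end{enumerate}

\subsection{One step of the system}

Fix $r$ and the smooth solution $u_r$ of \eqref{approx}. Write
\[
\nu=\nu_r,\qquad\beta=(e^{u_r}\mu-\nu)_+,\qquad\eta_r=\beta(Y),\qquad
b_j=\exp\bigl(ju_r+\lfloor j/r\rfloor\rho\bigr).
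\]
By \eqref{C0} and the convergence $\mu_r\to\mu$, we have $\eta_r\to0$ as $r\to\infty$. Since $\rho\leq0$,
\begin{equation}\label{model}
\frac{\mu}{b_{j-1}}\leq\frac{\nu+\beta}{b_j},\qquad\text{and}\qquad b_{j+m}=b_jb_m\quad\text{if }r\mid m.
\end{equation}

Apply (C5) to $\mathcal L=rQ-E$ with its metric multiplied by $e^{-ru_r}$. Its Chern form is $r\varpi_r$. Take $R=A+iQ$ with its metric multiplied by $e^{-iu_r}$, for $0\leq i<r$. Then the form $\int|s|^2b_j^{-1}d\nu$, on the sections of $A+jQ$ divisible by $s_E^{\lfloor j/r\rfloor}$, has kernel $(1+o(1))j^nb_j$. Normalize the extremal section at $y\in U$. For large $j$ this gives $s\in H^0(Y,A+jQ)$ with
\begin{equation}\label{peak}
|s(y)|^2=b_j(y),\qquad|s|^2\leq2b_j,\qquad\int\frac{|s|^2}{b_j}\,d\nu=(1+o(1))j^{-n},
\end{equation}
uniformly in $y$. The middle inequality holds because $|s|^2$ is at most the kernel times the squared norm of $s$.

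For $r\mid m$, let $W_m\subset H^0(Y,mQ)$ consist of the sections divisible by $s_E^{m/r}$, and put $G_m^0(t)=2m^n\int|t|^2b_m^{-1}d\nu$. By (C5) with $R$ trivial, for large $m$,
\begin{equation}\label{reserve}
b_m/4\leq F_{G_m^0}\leq b_m.
\end{equation}
Below, $m$ is always this large. The next lemma is the key step.

\begin{lemma}\label{step}
Let $k=j+m+d$. Suppose that the sections in \eqref{peak} exist and that their integrals are at most $1/\gamma$. Let $G$ be a positive definite form on $W_m$. Let $F$ be a finite sum of squared norms of sections of $dQ$, positive on $U$. Define
\[
G'(t)=G(t)+2\gamma\int\frac{|t|^2}{F_G}\,d\beta.
\]
Then $\log\det(G^{-1}G')\leq2\gamma\eta_r$. Moreover, for any $c>0$,
\[
B_{k-1}\geq c\,b_{j-1}F_GF\qquad\text{implies}\qquad B_k\geq c\,\gamma\,b_jF_{G'}F.
\]
\end{lemma}

\begin{proof}
Summing over a $G$-orthonormal basis gives $\tr(G^{-1}G'-I)=2\gamma\eta_r$. This proves the first assertion.

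Fix $y\in U$ and take $s$ as in \eqref{peak}. Choose $t\in W_m$ with $G'(t)=1$ and $|t(y)|^2=F_{G'}(y)$. By the Cauchy--Schwarz inequality, there is $\sigma\in H^0(Y,dQ)$ with $|\sigma|^2\leq F$ and equality at $y$. Using \eqref{model}, and then $|t|^2\leq G(t)F_G$ for the part $\nu$ and $|s|^2\leq2b_j$ for the part $\beta$, we get
\[
c\int\frac{|st\sigma|^2}{B_{k-1}}\,d\mu
\leq\int\frac{|s|^2}{b_j}\,\frac{|t|^2}{F_G}\,d(\nu+\beta)
\leq\frac{G(t)}\gamma+2\int\frac{|t|^2}{F_G}\,d\beta=\frac1\gamma.
\]
Now use $\sqrt{c\gamma}\,st\sigma$ in \eqref{rec}.
\end{proof}

The determinant controls the average loss in the kernel.

\begin{lemma}\label{jensen}
If $G\geq G^0=G_m^0$, then $F_G\leq b_m$ and
\[
\int\log\frac{b_m}{F_G}\,d\nu\leq\nu(Y)\log4+2m^{-n}\log\det\bigl((G^0)^{-1}G\bigr).
\]
\end{lemma}

\begin{proof}
Clearly $F_G\leq F_{G^0}\leq b_m$. Choose a $G^0$-orthonormal basis $\{t_i\}$ which is $G$-orthogonal, with $G(t_i)=e^{\lambda_i}$ and $\lambda_i\geq0$. Then $F_G=\sum e^{-\lambda_i}|t_i|^2$, and Jensen's inequality gives
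\[
\log\frac{F_{G^0}}{F_G}\leq\sum_i\lambda_i\frac{|t_i|^2}{F_{G^0}}.
\]
By \eqref{reserve}, $b_m/F_{G^0}\leq4$ and $\int|t_i|^2F_{G^0}^{-1}d\nu\leq2m^{-n}$. Integrate.
\end{proof}

\subsection{The lower estimate}

We keep $m$ a small fixed fraction of $k$, by starting a new space $W_m$ each time $k$ doubles.

\begin{proposition}\label{lower}
Fix $r$ and an integer $M\geq4$. For large $k$ there are functions $\Lambda_k\geq0$ such that
\[
\varphi_k\geq u_r+\frac\rho r+n\log\Bigl(1-\frac3M\Bigr)-\frac{\Lambda_k}k,\qquad
\int\Lambda_k\,d\nu_r\leq4(2M)^n\eta_r\,k+O(\log k).
\]
The implied constant may depend on $r$ and $M$.
\end{proposition}

\begin{proof}
Let $m_0$ be a large multiple of $r$. Put
\[
m_i=2^im_0,\qquad d_i=m_0+\dots+m_i<2m_i,\qquad\gamma_k=\bigl((1-3/M)k\bigr)^n.
\]
We claim that there is $c\in(0,1)$ with the following property. Whenever $Mm_i\leq k\leq Mm_{i+1}$, there are forms $G_l\geq G^0_{m_l}$ on $W_{m_l}$, for $0\leq l\leq i$, such that
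\begin{gather}
B_k\geq c\,\gamma_1\cdots\gamma_k\;b_{k-d_i}\,F_{G_0}\cdots F_{G_i},\label{ind1}\\
\sum_{l\leq i}m_l^{-n}\log\det\bigl((G^0_{m_l})^{-1}G_l\bigr)\leq2(2M)^n\eta_r\,k.\label{ind2}
\end{gather}

For $k=Mm_0$ take $G_0=G^0_{m_0}$ and $c$ small. This works because $\inf B_k>0$.

To pass from $k-1$ to $k$, where $Mm_i<k\leq Mm_{i+1}$, put $j=k-d_i$. Then $j\geq(1-2/M)k$. So, if $m_0$ was chosen large enough, the integrals in \eqref{peak} are at most $1/\gamma_k$. Apply Lemma \ref{step} with $\gamma=\gamma_k$, $G=G_i$ and $F=F_{G_0}\cdots F_{G_{i-1}}$, and replace $G_i$ by $G_i'$. This gives \eqref{ind1}. It preserves \eqref{ind2}, because $\gamma_k\leq(2M)^nm_i^n$.

At $k=Mm_{i+1}$ we pass from $i$ to $i+1$ by setting $G_{i+1}=G^0_{m_{i+1}}$. This is allowed because \eqref{model} and \eqref{reserve} give $b_{k-d_i}\geq b_{k-d_{i+1}}F_{G_{i+1}}$. The claim follows.

Put $\Lambda_k=-\log c+\sum_{l\leq i}\log(b_{m_l}/F_{G_l})$. Then \eqref{ind1} reads
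\[
B_k\geq(1-3/M)^{nk}(k!)^n\,b_k\,e^{-\Lambda_k},
\]
and $\log b_k\geq k(u_r+\rho/r)$. Lemma \ref{jensen} and \eqref{ind2} give the bounds on $\Lambda_k$, since $i=O(\log k)$.
\end{proof}

Let $U_0\subset U$ be compact. For large $r$ we have $\mu=e^{-u_r}\nu_r\leq C\nu_r$ on $U_0$, by \eqref{C0}. Hence
\begin{multline*}
\limsup_{k\to\infty}\int_{U_0}(u-\varphi_k)_+\,d\mu\\
\leq\mu(Y)\Bigl(\sup_{U_0}\Bigl|u-u_r-\frac\rho r\Bigr|-n\log\Bigl(1-\frac3M\Bigr)\Bigr)+4C(2M)^n\eta_r.
\end{multline*}
Let $r\to\infty$, and then $M\to\infty$. The right side tends to $0$. Since $\mu$ is finite, $u$ is bounded and $U_0$ is arbitrary, we obtain
\begin{equation}\label{low}
\int(e^u-e^{\varphi_k})_+\,d\mu\longrightarrow0.
\end{equation}

\subsection{The upper estimate and the limit}

\begin{proof}[Proof of Theorem \ref{conv}]
Writing $B_j$ in an orthonormal basis shows that $\int(B_j/B_{j-1})\,d\mu\leq\dim\mathcal H_j$. By H\"older's inequality,
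\[
\int e^{\varphi_k}d\mu=\int\prod_{j=1}^k\Bigl(\frac{B_j}{j^nB_{j-1}}\Bigr)^{1/k}d\mu
\leq\prod_{j=1}^k\Bigl(\frac{\dim\mathcal H_j}{j^n}\Bigr)^{1/k}\leq V+o(1).
\]
As $V=\int e^ud\mu$, this and \eqref{low} give
\[
\int|e^{\varphi_k}-e^u|\,d\mu=\int(e^{\varphi_k}-e^u)\,d\mu+2\int(e^u-e^{\varphi_k})_+\,d\mu\leq o(1).
\]

On a small ball in $U$, let $\phi_Q,\phi_A$ be local weights of the smooth metrics. The functions $\exp(\varphi_k+\phi_Q+\phi_A/k)$ are plurisubharmonic. They converge in $L^1_{\rm loc}$ to the continuous function $\exp(u+\phi_Q)$. The sub-mean-value inequality gives $\limsup\varphi_k\leq u$ everywhere on $U$. A subsequence converges to $u$ almost everywhere, so equality holds almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DS}]
Take $Q=aP$ and $\mu=e^{-(1-1/a)v_{m-1}}\mu_0=h_0^{-a}h_{m-1}^{a-1}h_L$, as in Section \ref{apply}. Let
\[
\mathcal H_k=\sigma_N^{-ka}\,H^0(Y,A+ka(K_Y+L)).
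\]
It contains $H^0(Y,A+kQ)$. Choose $k_0$ with $k_0a(K_Y+L)-A$ effective. By (F1),
\[
\dim\mathcal H_k\leq h^0(Y,(k+k_0)Q)=(V+o(1))k^n.
\]
The functions $B_k=h_Ah_0^{ka}K_{k,m}$ satisfy \eqref{rec}. By \eqref{RI2}, the bounded solution of $\MA(u)=e^u\mu$ is $v_m-n\log2\pi$. Both assertions now follow from Theorem \ref{conv}.
\end{proof}

\subsection{The system without Ricci iteration}\label{single}

When $h_L$ has logarithmic growth, \cite[Theorem 3.1]{T} also considers a single system. It starts from $(A+\Gamma,\,h_A|\sigma_\Gamma|^{-2})$, where $A$ is sufficiently ample and $\Gamma$ is effective. Each step adds $K_Y$, and every $a'$-th step also adds $(a'L,h_L^{a'})$, where $a'L$ is Cartier. Let $K_k$ be the $k$-th kernel. We show that
\[
\liminf_k\bigl((k!)^nK_k^{-1}\bigr)^{1/k}=(2\pi)^nh_K
\]
almost everywhere, assuming only that $h_L^{a'}$ is locally integrable.

We may assume $a'\mid a$ and $\operatorname{Supp}\Gamma\subset E$. Take $Q=P$ and $a\mid r$. On $U$, measure $K_Y$ by $h_0h_L^{-1}$ and $L$ by $h_L$. The kernels become functions $B_k$ satisfying \eqref{rec} with $\mu=\mu_0$. The dimension bound holds as above.

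For $k=\ell a+i$ with $0\leq i<a$, the $k$-th space contains
\[
H^0\bigl(Y,\ A+iK_Y+a'\lfloor i/a'\rfloor L+\ell aP\bigr).
\]
On this subspace the squared pointwise norm is $w_k$ times a smooth one. Here $w_k$ is smooth and positive on $U$, depends only on $i$, and $w_0=1$. Locally, $(w_k/w_{k-1})\mu_0$ has density $O(1+h_L^{a'})$. So $J:=\max_k(w_k/w_{k-1})\geq1$ is $\mu_0$-integrable, and inductively $\inf(B_k/w_k)>0$.

Choose $\zeta_r\in C_c^\infty(U)$ with $0\leq\zeta_r\leq1$ and $\zeta_r\to1$ pointwise. Replace $b_k$ by $b_kw_k^{1-\zeta_r}$, and $\beta$ by $(e^{u_r}J^{1-\zeta_r}\mu_0-\nu_r)_+$. Then \eqref{model} holds, and $\eta_r\to0$ by dominated convergence. The peak sections \eqref{peak} exist because $w_k^{\zeta_r}$ is smooth and positive on $Y$, and \eqref{reserve} is unchanged. The proof of Theorem \ref{conv} therefore applies. Its limit $u$ solves $\MA(u)=e^u\mu_0$, so $e^{-u}h_0=(2\pi)^nh_K$.

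\section{Uniqueness and the volume condition}\label{example}

This section is not used in the proofs above. It adapts the maps in the counterexample of Li and Xia \cite{LX} to the zero-mass conjecture.

\begin{proposition}
Let $X$ be a smooth projective surface with ample canonical bundle, and let $o\in X$. There is a metric on $K_X$ which satisfies {\rm(1)--(5)} of Theorem \ref{main} with $U=X\setminus\{o\}$, but does not satisfy {\rm(6)}.
\end{proposition}

\begin{proof}
Here $Y=X$, $L=0$, and $\kappa=\omega_Y/2\pi$ is a smooth K\"ahler--Einstein form. The metric $e^{-\varphi}h_K$ satisfies (5) when
\begin{equation}\label{KE}
(\kappa+dd^c\varphi)^2=e^\varphi\kappa^2\quad\text{on }U.
\end{equation}
We use the following consequence of Savin's theorem \cite[Theorem 1.1]{Sa} and Schauder estimates: if smooth $\kappa$-plurisubharmonic solutions of \eqref{KE} converge locally uniformly to a smooth one, they converge in $C^\infty_{\rm loc}$.

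\smallskip
\emph{Step 1: solutions with logarithmic poles.}
Take coordinates $x=(z,w)$ centered at $o$, defined near $\{|x|\leq1\}$. For parameters $\varepsilon_j>0$, put
\[
g_\varepsilon(z,w)=(w^2,z^2+\varepsilon w),\quad H_0=\mathrm{id},\quad H_{j+1}=g_{\varepsilon_j}\circ H_j,\quad q_j=2^{-j}\log|H_j|^2.
\]
The map $H_j$ vanishes only at $0$, has local degree $4^j$ there, and $dH_j(0)\neq0$. Since $\frac12|x|^4\leq|g_0(x)|^2\leq|x|^4$, choosing each $\varepsilon_j$ small ensures $|q_{j+1}-q_j|\leq2^{-j-1}$ on the shell $e^{-2}\leq|x|\leq1$. Thus $|q_j-\log|x|^2|\leq1$ there.

For small rational $c>0$, a cutoff gives $\psi\in C^\infty(U)$ with $\psi=2c\log|x|^2$ on $|x|\leq1$ and $\kappa+dd^c\psi\geq\kappa/2$. Let $\chi_j$ equal $\psi$ outside the unit ball, $c(q_j-2)$ on $|x|\leq e^{-2}$, and a regularized maximum of the two on the shell. These pieces glue smoothly. The $\chi_j$ are uniformly bounded above, and $\kappa+dd^c\chi_j\geq\kappa/2$.

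Principalize the ideal of $H_j$ by blowing up over $o$. Then $\kappa+dd^c\chi_j$ extends from $U$ to a smooth form $\theta\geq\kappa/2$ in a rational class, with $\int\theta^2=\int\kappa^2-c^2$. Theorem \ref{MAthm} applies, with $E$ exceptional, $\lambda=1$ and $\mu=e^{\chi_j}\kappa^2/2$. It gives a smooth solution $\varphi_j=\chi_j+O(1)$ of \eqref{KE} with
\begin{equation}\label{mass}
\int e^{\varphi_j}\kappa^2=\int\kappa^2-c^2.
\end{equation}
Comparison with a constant in Lemma \ref{comp} gives $\varphi_j\geq\chi_j-C_0$, where $C_0$ is independent of $j$ and of the parameters.

\smallskip
\emph{Step 2: $\varphi_{j+1}\to\varphi_j$ in $C^\infty_{\rm loc}(U)$ as $\varepsilon_j\to0$.}
The earlier parameters are fixed. Choose $C_1$ with $2\chi_j-C_1\leq\varphi_j$. For $0<\delta<1$, put
\[
v=(1-\delta)\varphi_j+\delta(2\chi_j-C_1)+2\log(1-\delta).
\]
Then $\kappa+dd^cv\geq(1-\delta)(\kappa+dd^c\varphi_j)$, so $(\kappa+dd^cv)^2\geq e^v\kappa^2$. Also $v-\chi_j\to-\infty$ at $o$, while $\chi_{j+1}-\chi_j$ is bounded when $\varepsilon_j=0$. So on any sufficiently small sphere about $o$ we have $v<\chi_{j+1}-C_0\leq\varphi_{j+1}$, once $\varepsilon_j$ is small. The maximum principle gives $v\leq\varphi_{j+1}$ outside that sphere.

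As $\delta$ is arbitrary, $(\varphi_j-\varphi_{j+1})_+\to0$ locally uniformly. By \eqref{mass}, $e^{\varphi_{j+1}}\to e^{\varphi_j}$ in $L^1$. The sub-mean-value inequality supplies the locally uniform upper bound. Hence $\varphi_{j+1}\to\varphi_j$ locally uniformly, and Savin's theorem applies.

\smallskip
\emph{Step 3: the limit.}
Given $\varphi_j$, use $dH_j(0)\neq0$ to choose a point $x_j\neq0$ with
\[
\varphi_j(x_j)\geq2^{1-j}c\log|x_j|^2.
\]
We arrange that $|x_j|\downarrow0$. Then choose $\varepsilon_j$ so small that $\|\varphi_{j+1}-\varphi_j\|_{C^j}\leq2^{-j}$ outside the ball $\{|x|<|x_j|\}$.

The limit $\varphi=\lim\varphi_j$ is a smooth solution of \eqref{KE} with $\kappa+dd^c\varphi>0$. It extends $\kappa$-plurisubharmonically across the point $o$. Since $\varphi(x_j)\geq2^{1-j}c\log|x_j|^2-2$, its Lelong number at $o$ is zero. By Skoda's integrability theorem, $e^{-k\varphi}$ is integrable for every $k$. So $e^{-\varphi}h_K$ is an AZD. By \eqref{mass} and Fatou's lemma, it violates (6).
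\end{proof}

\end{document}
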